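# A KAM Scheme That Converges up to the Breakup of Invariant Tori in Hamiltonian Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Hamiltonians that are quadratic in the actions with a positive twist of rank one, for any number of degrees of freedom and any Diophantine frequency. We construct a flow of canonical transformations that is defined at every coupling, and prove that it removes the perturbation exactly when a smooth invariant torus exists. In the analytic case, running it for a finite time makes the usual Kolmogorov-Arnold-Moser (KAM) iteration converge at every coupling below breakup. We also prove that exact renormalization within this class has no smooth critical fixed point.

---

An invariant torus of a Hamiltonian flow survives small perturbations if its frequency is Diophantine [1], and it typically breaks up at some finite coupling $\varepsilon_c$. The iteration that proves its survival is a Newton method. Its convergence is guaranteed only near a solution, whereas $\varepsilon_c$ is not a perturbative quantity.

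Govin, Chandre, and Jauslin [2] gave numerical evidence that a KAM iteration nevertheless converges for all $\varepsilon<\varepsilon_c$. They studied a two-wave Hamiltonian with golden frequency and truncated Fourier series. They also stressed that a renormalization-group (RG) theory of the breakup needs a KAM transformation that remains well defined on this whole range.

The rigorous results obtained since then are local. The trivial fixed point of the RG attracts nearby Hamiltonians, for self-similar [3], Diophantine, and Brjuno frequencies [4]. A nontrivial fixed point and its critical tori have been constructed with computer assistance [5]. A posteriori theorems validate an accurate approximate torus, even very close to breakup [6]. They also justify continuation in $\varepsilon$ along a path on which the torus persists [7]. To our knowledge, no KAM scheme has been proved to converge from the given Hamiltonian alone whenever its torus exists.

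We give such a scheme for the class used in Ref. [2],
$$H(A,\varphi)=\omega\cdot A+\tfrac12 m(\varphi)p^2+g(\varphi)p+f(\varphi),\qquad p=\Omega\cdot A. \tag{1}$$
Here $\varphi\in\mathbb T^d$, $d\ge2$, $|\Omega|=1$, and $|k\cdot\omega|\ge c|k|^{-\tau}$ for $k\in\mathbb Z^d\setminus\{0\}$. The functions $m>0$, $g$, $f$ are smooth and of arbitrary size. The coupling is absorbed in $g$ and $f$.

Our scheme is the gradient flow of Percival's functional [8], read as a flow of canonical transformations. Gradient flows and their comparison principle are established tools for constructing possibly discontinuous Aubry-Mather solutions [9]. Continuous changes of variables appear in flow equations and in continuous averaging [10]. What is new here is that this flow converges with all its derivatives, from any initial condition, whenever a smooth torus exists.

We first define the flow, then prove its convergence and that of the KAM iteration. Finally we draw the consequences for renormalization.

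***KAM flow.—*** Write $D=\omega\cdot\nabla$ and $\partial=\Omega\cdot\nabla$, and let $\langle\cdot\rangle$ denote the mean over $\mathbb T^d$. The symbol $O(t^{-\infty})$ means $O(t^{-n})$ for every $n$. Additive constants in $H$ are ignored.

The form (1) is preserved by the shifts $A\mapsto A+\nabla Z+a\Omega$. It is also preserved by the canonical lifts of the diffeomorphisms
$$h(\theta)=\theta+\Omega w(\theta),\qquad u:=1+\partial w>0 .$$
We call compositions of these maps *fibered*. The KAM transformations of Ref. [2] are fibered.

Put $f_0=f-g^2/2m$. The shift with $DZ=\langle f_0\rangle-f_0$ and $a=-\langle g/m\rangle$ brings $H$ to the form
$$H=\omega\cdot A+\tfrac12 m(p+\rho)^2,\qquad\langle\rho\rangle=0 .$$
No other shift does so. We perform it after each change of angles, so that $g=m\rho$ and $f=\frac12m\rho^2$. Set
$$M=1/m,\qquad F=-D\rho=\partial f_0-D(g/m).$$

The motion is $d\varphi/ds=\omega+\Omega v$, with Lagrangian $L=\frac12Mv^2-\rho v$. The curves $s\mapsto h(\theta+\omega s)$ are therefore orbits exactly when
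$$E(w):=D\big(M(h)Dw\big)-\tfrac12(\partial M)(h)(Dw)^2+F(h)$$
vanishes. We say that $H$ *has a torus* if $E(w)=0$ has a smooth solution with $u>0$.

Let $H'$ be the transform of $H$ by $h_1=\mathrm{id}+\Omega w_1$, and write $h=h_1\circ h'$. The Euler-Lagrange expression transforms as a covector and is unaffected by shifts. Hence
$$M'=u_1^2\,M(h_1),\qquad F'=u_1E(w_1),\qquad E'(w')=u_1(h')E(w). \tag{2}$$
In particular, $H$ has a torus exactly when a fibered transformation makes $f=g=0$.

We define the flow by
$$M(h)\,\partial_tw=E(w). \tag{3}$$
It is the gradient flow of $\mathcal P(w)=\langle L(h,Dw)\rangle$. By (2), $w$ solves (3) for $H$ exactly when $w'$ solves it for $H'$. We refer to this as covariance.

**Lemma.** *Every smooth initial condition gives a unique smooth solution of (3) for all $t\ge0$. The flow preserves the order of solutions and the condition $u>0$.*

*Proof.* Introduce the arclength
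$$x=X(\theta,w)=\int_0^w\sqrt{M(\theta+\Omega r)}\,dr .$$
Let $G(\theta,x)$ be $D_\theta X$, expressed as a function of $(\theta,x)$. The kinetic energy is $\frac12(Dx-G)^2$, and (3) becomes
$$\partial_tx=D^2x+\Phi(\theta,x),\qquad \Phi=(F/\sqrt M)(h)-D_\theta G-G\,\partial_xG. \tag{4}$$
The function $\partial_xG=(D\log\sqrt M)(h)$ is bounded. Thus $|\Phi|\le C(1+|x|)$, and each derivative of $\Phi$ grows at most polynomially in $x$.

The operator $e^{tD^2}$ is an average of translations, so it does not increase any $C^r$ norm. Picard iteration and Gronwall's inequality give a global smooth solution. The difference of two solutions satisfies a linear heat equation with locally bounded potential, so order is preserved.

If $w$ solves (3), so does $a+w(\theta+a\Omega)$. Differentiating at $a=0$ shows that $y=u\sqrt{M(h)}$ satisfies
$$\partial_ty=D^2y+\Phi_x(\theta,x)\,y. \tag{5}$$
Hence $y$ stays positive. ∎

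Unless stated otherwise we take $w(0)=0$. Let $H_t=(m_t,g_t,f_t)$ be the transform of $H$ by $w(t)$. By covariance, $(H_t)_{t'}=H_{t+t'}$, and by (2), $y=\sqrt{M_t}$.

Suppose that $\xi$ solves (5) with an added source $R$. Then $\xi/y$ solves an equation with no term of order zero, and the maximum principle gives
$$\sup|\xi/y|(t)\le\sup|\xi/y|(0)+\int_0^t\sup|R/y|\,dt'. \tag{6}$$
The function $\partial_tx$ solves (5) as well. Its ratio to $y$ is $Y=\partial_tw/u=-m_tD\rho_t$, and the flow takes the closed form
$$\partial_tm=Y\partial m-2m\,\partial Y,\qquad \partial_tY=mD(m^{-1}DY).$$
At small coupling, the mode $k$ decays like $e^{-(k\cdot\omega)^2t}$. The generator $Y$ contains the factor $k\cdot\omega$ where a Newton step has the small divisor $1/(k\cdot\omega)$.

***KAM iteration.—*** One step of the iteration of Ref. [2] is the Lie transformation generated by
$$S=Yp+Z+a\,\Omega\cdot\varphi,\qquad DZ=f-\langle f\rangle,\qquad DY=g-m(\partial Z+a), \tag{7}$$
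where $a$ makes the last equation solvable and $\langle Y\rangle=0$.

**Theorem 1.** *For every Hamiltonian (1), the following are equivalent.*

*(a) $H$ has a torus.*

*(b) The solution $w(t)$ converges to a torus $w_\infty$, and $w-w_\infty$, $f_t$, $g_t$ are $O(t^{-\infty})$ in every $C^r$ norm.*

*(c) $\sup m_t$ and $\sup 1/m_t$ grow at most polynomially, and $\sup|g_t|=O(t^{-\infty})$.*

*If they hold, every smooth initial condition converges at this rate to a translate $a+w_\infty(\theta+a\Omega)$. If $H$ is real analytic, they are also equivalent to:*

*(d) For all large $t$, the iteration (7) started from $H_t$ converges in a complex strip, with its transformations, to a Hamiltonian with $f=g=0$.*

For a family $H^\varepsilon$, let $\varepsilon_c$ be the supremum of the $\varepsilon_1$ such that a torus exists on $[0,\varepsilon_1)$. The theorem gives convergence for every $\varepsilon<\varepsilon_c$. It also covers windows above $\varepsilon_c$ in which the torus reappears [11], which continuation in $\varepsilon$ from zero cannot reach.

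*Proof of (a)⇒(b).* The torus enters the proof but not the scheme. By covariance we may use coordinates in which it is $w=0$, so that $F=0$. Call the unknown $\delta$, with arbitrary smooth initial value, and put
$$V=D\delta,\qquad W=D^2\delta,\qquad z=\partial_t\delta,\qquad\varphi=\theta+\Omega\delta .$$
Equation (3) reads
$$z=W+b_1(\varphi)V+b_2(\varphi)V^2,\qquad b_1=D\log M,\quad b_2=\tfrac12\partial\log M. \tag{8}$$
We must show that $\delta$ tends to a constant, with error $O(t^{-\infty})$ in every $C^r$.

Constants solve (8). Hence $\max\delta$ is nonincreasing, $\min\delta$ is nondecreasing, and the oscillation $\eta(t)=\max\delta-\min\delta$ is nonincreasing. Subtracting a constant from $\delta$ only translates the coefficients, so it does not affect the constants in our estimates.

In Steps 1–4 we assume $\eta(0)\le\eta_0$, where $\eta_0>0$ is small and depends only on $M$, $\omega$, $\Omega$. No smallness is assumed for the derivatives of the initial condition. Step 5 removes the assumption.

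*Step 1: removal of the drift.* Normalize so that $|\delta|\le\eta_0$. Since $\Phi(\theta,0)=0$, both $\Phi$ and $D_\theta\Phi$ are $O(\eta_0)$ along the solution. The norm of $De^{tD^2}$ on $C^0$ is $O(t^{-1/2})$. Applying Duhamel's formula to (4) twice, on intervals of length $\frac12$, gives
$$|V|+|W|+|z|\le C\eta_0\qquad(t\ge1).$$

The term $b_1V$ is not controlled by parabolic rescaling. We remove it with a corrector, as in homogenization theory [12]. Let $P_0=m/\langle m\rangle$ and solve $D\beta=P_0-1$. The map $\Pi=\mathrm{id}+\omega\beta$ has Jacobian $P_0>0$ and is a diffeomorphism of $\mathbb T^d$.

For $t\ge1$ define
$$\theta'=\theta+\omega\beta(\varphi),\qquad\delta'(\theta',t)=\delta(\theta,t).$$
The map $\theta\mapsto\theta'$ has Jacobian $P=P_0+(\partial\beta)V>0$, so it is a diffeomorphism too. Moreover $\theta'+\Omega\delta'=\Pi(\varphi)$. The chain rule gives
$$V=PV',\qquad P=\frac{P_0}{1-(\partial\beta)V'},\qquad z'=\big(1-(\partial\beta)V'\big)z .$$
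From $W=P^2W'+V'DP$ and $DP_0=-b_1P_0$ we obtain
$$\big(1-(\partial\beta)V'\big)W=P^2W'-b_1P_0V'+O(V'^2).$$
The remainder is $V'^2$ times a smooth function of $(\varphi,V')$. On substitution in (8), the terms linear in $V'$ cancel. Dropping the primes, we have
$$z=\alpha(\theta+\Omega\delta,V)\,W+q(\theta+\Omega\delta,V)\,V^2. \tag{9}$$
Here $\alpha$ and $q$ are smooth for small $V$, and $K^{-1}\le\alpha\le K$ for some $K\ge1$. The oscillation is unchanged, and $V$, $W$, $z$ are still $O(\eta_0)$.

*Step 2: decay along the orbits.* We claim that for $t_0\ge1$ and $t>0$,
$$\sup|W|(t_0+t)\le\frac{C\eta(t_0)}{t},\qquad\sup|V|(t_0+t)\le\frac{C\eta(t_0)}{\sqrt t}. \tag{10}$$
Move the time origin to $t_0$, and normalize so that $|\delta|\le\eta:=\eta(t_0)$. Landau's inequality on the lines $\theta+\omega\mathbb R$ gives $\sup V^2\le2\eta\sup|W|$. Put $\zeta(t)=\sup|z|$. For small $\eta_0$ we have $\zeta\le1$, and (9) gives $\sup|W|\le2K\zeta$. It therefore suffices to prove $t\zeta(t)\le C\eta$.

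Fix $t_1>0$, and let $t_*$ maximize $t\zeta(t)$ on $[0,t_1]$. We may assume that this maximum is positive. Choose $\theta_*$ with $|z(\theta_*,t_*)|=\zeta_*:=\zeta(t_*)$, and set
$$r^2=\min(t_*/2,\,1/\zeta_*).$$
On $[t_*-r^2,t_*]$ we have $\zeta\le2\zeta_*$. Differentiating (9) in $t$ gives
$$\partial_tz=\alpha D^2z+B_1Dz+B_0z,$$
$$B_1=\alpha_VW+2qV+q_VV^2,\qquad B_0=(\partial\alpha)W+(\partial q)V^2 .$$
On that time interval, $|B_1|\le C\sqrt{\zeta_*}\le C/r$ and $|B_0|\le C\zeta_*\le C/r^2$.

We use the Krylov-Safonov estimate [13]. For a uniformly parabolic equation of this form on $(-1,1)\times(-1,0]$, it bounds a Hölder norm of $z$ on $(-\frac12,\frac12)\times(-\frac12,0]$ by $C\sup|z|$. The exponent and $C$ depend only on $K$ and on bounds for $B_0$ and $B_1$.

Apply it on the line through $\theta_*$, with lengths rescaled by $r$ and times by $r^2$. It shows that $z(\theta_*,t)$ keeps its sign and has modulus at least $\zeta_*/2$ during a time $cr^2$. Since $z=\partial_t\delta$,
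$$\tfrac12c\,\min(t_*\zeta_*/2,\,1)=\tfrac12cr^2\zeta_*\le2\eta .$$
For small $\eta_0$ this forces $t_*\zeta_*\le C\eta$, which proves (10).

*Step 3: growth of the other derivatives.* Equation (9) has no smoothing across the orbits. We claim, however, that for each $\ell$ there is $\eta_\ell>0$ such that
$$\eta(t_0)\le\eta_\ell\ \text{ for some }t_0\ge1\quad\Longrightarrow\quad\|\delta(t)\|_{H^\ell}=O(t^{7K^3}). \tag{11}$$
The essential point is that the exponent does not depend on $\ell$.

Shift and normalize as in Step 2, and take $t\ge1$. Let $\alpha_0(\theta)=\alpha(\theta,0)$. We use the Hilbert norm
$$\|\psi\|^2=\sum_{|j|\le\ell}\mu^{2|j|}\langle(\nabla^j\psi)^2\rangle,$$
with scalar product $(\cdot,\cdot)$. The commutators $[\nabla^j,\alpha_0]$ contribute $O(\mu)$ in this norm. So we can fix $\mu=\mu(\ell)$ such that
$$(W,\alpha_0W)\ge\|W\|^2/2K,\qquad\|\alpha_0W\|\le2K\|W\|.$$

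Write $z=\alpha_0W+R$, where $R=(\alpha-\alpha_0)W+qV^2$, and put
$$I=1+\|\delta\|^2+t\|V\|^2 .$$
Moser's product and composition inequalities [14] give
$$\|\psi_1\psi_2\|\le C_\ell\big(\sup|\psi_1|\,\|\psi_2\|+\|\psi_1\|\sup|\psi_2|\big),$$
$$\|\alpha-\alpha_0\|\le C_\ell(\|\delta\|+\|V\|),\qquad\|q\|\le C_\ell(1+\|\delta\|+\|V\|).$$
We also have $\sup|\alpha-\alpha_0|\le C\eta$. Together with (10), these bounds yield
$$\|R\|\le C_\ell\,\eta\,\big(\|W\|+\sqrt I/t\big).$$
Choose $\eta_\ell$ so that $C_\ell\eta_\ell\le1/4K$. Since $D$ is antisymmetric for this scalar product,
$$\begin{aligned}
I'&=2(\delta,z)+\|V\|^2-2t(W,z)\\
&\le-\frac{t\|W\|^2}{2K}+(4K+1)\|W\|\sqrt I+\frac{3I}{2t}\le\frac{14K^3I}{t}.
\end{aligned}$$
This proves (11).

*Step 4: small divisors.* The Fourier coefficients satisfy $|\delta_k|\le C|k|^\tau\sup|V|$ for $k\ne0$. Split the Fourier series of $\delta(2t)$ at $|k|=\Lambda$. Whenever (11) applies with $\ell>d/2$, we obtain from (10)
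$$\eta(2t)\le C\Lambda^{\tau+d}t^{-1/2}\eta(t)+O\big(\Lambda^{d/2-\ell}t^{7K^3}\big).$$
Take $\Lambda=t^{1/(4\tau+4d)}$. For each $n$ there is then an $\ell(n)$ for which
$$\eta(2t)\le Ct^{-1/4}\eta(t)+O(t^{-n}). \tag{12}$$
We require $\eta_0\le\eta_{\ell(1)}$. Then (12) holds with $n=1$, so $\eta(t)\to0$.

Consequently (11) applies for every $\ell$, and (12) holds for every $n$. Hence $\eta(t)=O(t^{-\infty})$. Interpolation with (11) shows that $\delta$ tends to a constant, with error $O(t^{-\infty})$ in every $C^r$.

In the notation of Step 1, $\theta=\Pi^{-1}(\theta'+\Omega\delta')-\Omega\delta'$. This map therefore converges in $C^\infty$ to a diffeomorphism, and the same conclusion holds for the original solution of (8).

*Step 5: arbitrary initial conditions.* Return to (8). Let $a_+$ and $a_-$ be the limits of $\max\delta$ and $\min\delta$. Choose $\kappa>\sup|b_2|$ and set
$$\Gamma(\theta,a)=\int_{-\infty}^aM(\theta+\Omega r)\,e^{\kappa r}\,dr .$$
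For any solution, (3) and an integration by parts give
$$\frac d{dt}\langle\Gamma(\theta,\delta)\rangle=-\big\langle e^{\kappa\delta}M(\varphi)\big(\kappa+b_2(\varphi)\big)V^2\big\rangle\le0. \tag{13}$$

For large $t_0$, the function $\psi=\max\big(\delta(t_0),\,a_+-\eta_0/4\big)$ has oscillation at most $\eta_0/2$. Take a smooth $\tilde\psi\ge\psi$ uniformly close to it. By Steps 1–4, the solution starting from $\tilde\psi$ tends to a constant. By comparison with $\delta$, this constant is at least $a_+$. Applying (13) to that solution and letting $\tilde\psi\to\psi$, we get
$$\langle\Gamma(\theta,\psi)-\Gamma(\theta,a_+)\rangle\ge0 .$$
On the other hand, $\psi\le a_++o(1)$ as $t_0\to\infty$, and $\partial_a\Gamma$ lies between positive constants on the relevant range. Hence $\psi\to a_+$ in $L^1$, and $\delta(t_0)\to a_+$ in measure.

The substitution $(\delta,\Omega)\mapsto(-\delta,-\Omega)$ shows in the same way that $\delta(t_0)\to a_-$ in measure. Thus $a_+=a_-$. Eventually $\eta(t)\le\eta_0$, and Steps 1–4 apply.

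In the original coordinates, $w$ therefore converges to a translate of the torus at the stated rate. By (2), $m_t$ has a smooth positive limit and $F_t=O(t^{-\infty})$ in every $C^r$. The same rate follows for $\rho_t=-D^{-1}F_t$, $g_t$, and $f_t$. This proves (b) and the assertion about other initial conditions. ∎

*Proof of (b)⇒(c)⇒(a).* The first implication follows from (2). Assume (c). Then $y^{\pm1}$ and $u^{\pm1}$ grow at most polynomially. The maximum principle for (3) gives $|w|\le Ct$.

Each derivative $\nabla^jx$ solves (5) with a source that is polynomial in the lower derivatives, with polynomially bounded coefficients. By (6) and induction, all $C^r$ norms of $w$, $m_t^{\pm1}$, and $\rho_t$ grow at most polynomially.

Since $\sup|\rho_t|=O(t^{-\infty})$, interpolation gives the same decay for all its derivatives. Therefore $\partial_tw=-u\,m_tD\rho_t$ and $\partial_t\log u$ are $O(t^{-\infty})$ in every $C^r$. So $w$ converges to a smooth solution of $E(w)=0$ with $u>0$. ∎

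*Proof of (a)⇔(d).* Clearly (d) implies (a). For the converse we need the local convergence of (7), due to Thirring and to Chandre and Jauslin [15], in the following form. Suppose that $|m|\le K$ on the strip $|\mathrm{Im}\,\varphi|<\sigma\le1$, that $\langle m\rangle\ge1/K$, and that on this strip
$$e:=\sup|f-\langle f\rangle|+\sup|g|\le c\,\sigma^b. \tag{14}$$
Then the iteration converges on the strip of width $\sigma/2$. The constants $b$ and $c$ depend only on $K$, $d$, $\omega$.

We recall why the dependence on $\sigma$ is polynomial. On a strip narrower by $r$, the quantities $Y$, $Z$, $a$ in (7) and their first derivatives are at most $Cr^{-b_0}e$. Start the flow of $S$ in a strip narrower by $2r$, with $|p|\le1$. It exists for complex times up to $R_0=cr^{b_0+1}/e$, and the transformed Hamiltonian minus $\omega\cdot A+\langle f\rangle$ remains bounded.

If $R_0\ge2$, the Lie series converges, and its terms of order at least two sum to $O(R_0^{-2})$. In the terms of order zero and one, (7) cancels everything of degree at most one in $p$, except constants and the bracket of $S$ with $gp+f$. So the new $e$ is at most $Cr^{-b}e^2$, and $m$ changes by at most $Cr^{-b}e$, with $b=2b_0+2$. Taking $r=2^{-j-3}\sigma$ at step $j$ proves convergence under (14).

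It remains to verify (14) for $H_t$. By (b), $x$ and $y^{\pm1}$ are bounded. Since $H$ is analytic, $\Phi$ is holomorphic in a fixed neighborhood of the range of $(\theta,x)$. Picard iteration preserves holomorphy as long as the solution stays in that neighborhood.

For $\chi\in\mathbb R^d$, the difference $\xi=x(\theta+i\chi,t)-x(\theta,t)$ solves (5) with source $O(|\chi|+|\xi|^2)$ and vanishes at $t=0$. By (6),
$$\sup_{[0,t]}|\xi|\le Ct\Big(|\chi|+\sup_{[0,t]}|\xi|^2\Big).$$
For $t\ge1$ and $|\chi|\le ct^{-2}$, a continuity argument gives $|\xi|\le2Ct|\chi|$. Hence $w(t)$ is holomorphic and bounded on that strip.

By Cauchy's estimates, on the strip of width $t^{-5}$ the function $u$ is within $O(1/t)$ of its values at real points. There $m_t$ is bounded and $F_t$ is polynomially bounded. On the real torus, $F_t=O(t^{-\infty})$. The three-lines theorem extends this decay to half the strip. Thus $\rho_t$, $g_t$, $f_t$ are $O(t^{-\infty})$ on the strip of width $\sigma=t^{-5}/4$, and (14) holds for all large $t$. ∎

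Theorem 1 also shows that the torus is unique up to translation, and that it is analytic if $H$ is. So $\varepsilon_c$ is the same for smooth and for analytic tori.

The Lie series (7) alone does not reach $\varepsilon_c$ in general. Take $\Omega=(1,0)$, $m=1$, $g=0$, and $f=\varepsilon\cos\varphi_1$. This pendulum has a torus for every $\varepsilon$. Its first generator is
$$S=-\frac{\varepsilon}{\omega_1^2}(p-\omega_1)\sin\varphi_1 .$$
Along the flow of $S$ from $\varphi_1=\pi/2$, $p=\omega_1$, the Hamiltonian equals a constant plus $\varepsilon\tanh(\varepsilon s/\omega_1^2)$. The Lie series at $s=1$ therefore diverges for $\varepsilon>\pi\omega_1^2/2$.

***KAM-renormalization group transformation.—*** Suppose now that $T\omega=\lambda^{-1}\omega$ for some $T\in GL(d,\mathbb Z)$ and $\lambda>1$. For the golden mean $\gamma$, Ref. [2] uses $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\lambda=\gamma^2$. With $\nu=|T\Omega|$, the shift of resonances and the rescalings of time and actions combine into
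$$\mathcal S:(m,\rho,\Omega)\longmapsto\Big(\frac{m\circ T^{-1}}{\langle m\rangle},\ \lambda\nu\langle m\rangle\,\rho\circ T^{-1},\ \frac{T\Omega}{\nu}\Big).$$
We define $\mathcal RH=\mathcal S(H_1)$, where $H_1$ is the image of $H$ under the flow at time one. By the Lemma, $\mathcal R$ is defined at every coupling.

Under $\mathcal S$, Eq. (3) is preserved if $w\mapsto\nu\,w\circ T^{-1}$ and $t\mapsto t/\lambda^2$. Hence
$$\mathcal R^nH=\mathcal S^n(H_{t_n}),\qquad t_n=\frac{\lambda^{2n}-1}{\lambda^2-1}.$$

**Corollary.** *If $H$ has a torus, the functions $f$ and $g$ of $\mathcal R^nH$ tend to zero in every $C^r$, faster than any exponential in $n$. The functions $m^{\pm1}$ stay bounded, and $m$ tends weakly to $1$.*

*Proof.* The rescalings and the composition with $T^{-n}$ cost only exponential factors in each $C^r$ norm, whereas $O(t_n^{-\infty})$ is smaller than every exponential. Also $m_{t_n}$ converges in $C^\infty$ to a positive function.

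For $k\ne0$, the $k$th Fourier coefficient of the renormalized $m$ comes from the mode $k_n=(T^{\top})^nk$ of $m_{t_n}$. Since $k_n\cdot\omega=\lambda^{-n}k\cdot\omega$ is nonzero and tends to zero, $|k_n|\to\infty$. That coefficient therefore tends to zero. ∎

***Nontrivial fixed point.—*** The fixed point found numerically in Ref. [2] has Fourier coefficients that decay slowly in one direction. Its function $m$ was later expected to be nonanalytic [16]. We now show that no choice of fibered KAM step can make it smooth. Define
$$Q_H=\frac{\partial(F/\sqrt M)-D^2\sqrt M}{\sqrt M}.$$
This is a polynomial in $1/m$ and in the derivatives of $m$, $g$, $f$ of order at most two. For $m=1$ and $g=0$ it equals $\partial^2f$.

**Theorem 2.** *Suppose that each step of a renormalization consists of a fibered transformation followed by $\mathcal S$. Then after $n$ steps $\sup|Q|=\lambda^{2n}\sup|Q_H|$. Every smooth fixed or periodic point has a torus, and so is not critical.*

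*Proof.* At $t=0$ we have $\partial_tw=mF$, so $\partial_ty=\partial(F/\sqrt M)$. Equation (5) then gives $\Phi_x(\theta,0)=Q_H(\theta)$.

Equation (5) is the linearization of (3), written for $\sqrt{M(h)}$ times the variation of $w$. By (2), this quantity is the same in all fibered coordinates. So if $H'$ is the transform of $H$ by $w$, then
$$Q_{H'}(\theta)=\Phi_x\big(\theta,X(\theta,w(\theta))\big).$$
The right side depends on $w$ only through its value at $\theta$. Comparing with a constant $w$, which is a translation, we find $Q_{H'}=Q_H\circ h$.

Shifts of the actions do not change $M$ or $F$. Direct substitution gives $Q_{\mathcal SH}=\lambda^2Q_H\circ T^{-1}$. This proves the first assertion, and shows that a periodic point has $Q_H=0$.

If $Q_H=0$, then $\Phi_x=0$, and (4) is the linear equation $\partial_tx=D^2x+\Phi(\theta)$. The functional $\mathcal P$ is bounded below, while
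$$\frac{d\mathcal P}{dt}=-\langle(\partial_tx)^2\rangle\le-\langle\Phi\rangle^2 .$$
Hence $\langle\Phi\rangle=0$, and $x$ converges in $C^\infty$ by the Diophantine condition. Finally, $y=e^{tD^2}\sqrt M\ge\min\sqrt M$, so the limit has $u>0$ and is a torus. ∎

For the two-wave Hamiltonian of Ref. [2], $Q_H\not\equiv0$ at every nonzero coupling. Its exact renormalization orbit is therefore unbounded in $C^2$, in the sense that the norms of $m$, $1/m$, $g$, $f$ cannot all remain bounded. This does not conflict with computations in truncated Fourier series. Nor does it conflict with the analytic fixed point of Ref. [5], whose renormalization is not confined to the class (1).

To conclude, for the Hamiltonians (1) a single scheme, with no initial guess and no continuation in the coupling, converges exactly when the torus exists. For analytic Hamiltonians, a finite time of this flow brings the iteration of Ref. [2] into its regime of quadratic convergence at every subcritical coupling.

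We have not decided whether that iteration converges up to $\varepsilon_c$ for the two-wave model without the preliminary flow. The proof also relies on the comparison principle, so twist of higher rank would need another idea.
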